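# Structural radiation of soft photons in the reaction $e^+e^-\to\gamma\pi\pi$ and the final state interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the relation that replaces the Fermi-Watson theorem for the structural radiation of soft photons in $\gamma^*\to\gamma\pi\pi$. It holds in the elastic region to all orders in the strong interaction, and its kernels are explicit. With its help we find the two-loop absorptive parts of both structural amplitudes in chiral perturbation theory, in closed form, for charged and neutral pions. Up to subtraction constants, this extends the generalized polarizabilities $\alpha_L$ and $\beta$ of the pion from one loop to two. The phase of the structural radiation is shown to differ from the sum of the initial and final $\pi\pi$ phases even as $m_\pi\to0$, and the difference is calculated. The interference with the bremsstrahlung in the photon spectrum is also given.

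---

Radiation by the final pions in $e^+e^-\to\gamma\pi^+\pi^-$ is a background both to the radiative $\phi$ decays [1] and to radiative return measurements of the pion form factor. Recent calculations for these measurements start from the pion pole [2]. By the Low theorem [3], the pole gives the terms of order $1/\omega$ and $\omega^0$ in the photon energy. The structural radiation begins at order $\omega$, and its interference with the bremsstrahlung depends on its phase.

Creutz and Einhorn [4] noted that for a timelike photon the unitarity relation has a second term, which contains the $\pi\pi\to\pi\pi\gamma$ amplitude. Achasov and Gubin [1] studied a model with $S$-wave rescattering. They found that the Fermi-Watson theorem fails for soft photons, and that for negligible $m_\pi$ the structural part has the phase $\delta^1_1+\delta^0_0$.

Later dispersive treatments [5,6] impose unitarity in the $\pi\pi$ mass and leave subtraction terms, depending on the photon virtuality, to be fitted. The all-orders representation of [7] assumes virtualities below the production threshold. In chiral perturbation theory the order-$\omega$ amplitudes are known to one loop [8,9]. To our knowledge, two-loop results exist only for real photons [10,11]. The sum of phases cannot be tested at one loop, because $\delta^1_1$ first enters at two.

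Here we evaluate both unitarity terms through order $\omega$ for an arbitrary $\pi\pi$ amplitude, Eqs. (3)–(5). We then obtain the two-loop amplitudes, Eqs. (16)–(19), and the deviation from the sum of phases, Eq. (21). The division of $\pi\pi\to\pi\pi\gamma$ into Low terms and a regular remainder follows [3,12]. We also use the constant-field method of [13] and the dispersive reconstruction of two-loop form factors of [14].

Consider $\gamma^*(P,V)\to\gamma(k,\epsilon)\pi(p_1)\pi(p_2)$ for the isovector current, with exact isospin and real polarization vectors $V$, $\epsilon$. Put

$$s=P^2=E^2,\quad \nu=s-4m_\pi^2,\quad v=\sqrt{\nu/s},\quad \rho=\frac{v}{16\pi},\quad \lambda=\ln\frac{1+v}{1-v},$$

$$\Delta=p_1-p_2,\qquad \theta_{\mu\nu}=\tfrac12(k_\mu\epsilon_\nu-k_\nu\epsilon_\mu),\qquad a\theta b=a^\mu\theta_{\mu\nu}b^\nu .$$

At fixed $s$ and $m_\pi$ the amplitude, divided by $e^2$, has the expansion [9]

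$$\mathcal M=F(s)\mathcal M_{\rm br}+A(s)X+B(s)Y+O(\omega^2),\qquad X=P\theta V,\quad Y=(V\Delta)\,P\theta\Delta .\tag{1}$$

Here $F$ is the pion form factor. The bremsstrahlung term is absent for $\pi^0\pi^0$, and for $\pi^+\pi^-$ it is

$$\mathcal M_{\rm br}=2V\epsilon-V(\Delta+k)\frac{\epsilon p_1}{kp_1}+V(\Delta-k)\frac{\epsilon p_2}{kp_2}.$$

The generalized polarizabilities are $\beta=\alpha A/4m_\pi$ and $\alpha_L=-\alpha(A-\nu B)/4m_\pi$, with $\alpha=e^2/4\pi$. The angular average of $Y$ is $-\nu X/3$, so $S=A-\nu B/3$ is the structural $S$ wave and $B$ is the $D$ wave. We use Cartesian phases for the pions and the isospin combinations

$$\mathcal M^{I=0}=\mathcal M^{+-}+\tfrac12\mathcal M^{00},\qquad \mathcal M^{I=2}=\mathcal M^{+-}-\mathcal M^{00}.$$

Let $T(s,t)$ be the amplitude of $\pi^+(q_1)\pi^-(q_2)\to\pi^c(p_1)\pi^{-c}(p_2)$, where $c=0,\pm1$ is the charge, $t=(p_1-q_1)^2$ and $L=q_1-q_2$. The $\pi^+\pi^-$ amplitude may be shared between $c=1$ and $c=-1$ in any way.

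We couple the photon minimally to each monomial $s^rt^n$ as follows. Let $\Pi_i$ denote covariant momenta. The factor $s^r$ becomes the half-sum of $(\Pi_1+\Pi_2)^{2r}$ acting on the initial fields and on the final fields. The variable $t$ becomes the squared covariant momentum of the pair $(q_1,p_1)$.

The resulting amplitude $W_{\min}$ is gauge invariant and has the same pole residues as the true $\pi\pi\to\pi\pi\gamma$ amplitude $W$. As in the Low theorem, the difference is regular at $k=0$ and gauge invariant, so it starts with a term linear in $\theta$:

$$W=W_{\min}+w_1\,P\theta L+w_2\,P\theta\Delta+w_3\,L\theta\Delta+O(\omega^2),\qquad w_i=w_i(s,t).\tag{2}$$

Our first result is that for $4m_\pi^2<s<16m_\pi^2$, in each isospin channel,

$$\operatorname{Im}S=v\,t_0\,S^*+F^*\Big(K_A-\frac\nu3K_B\Big),\qquad \operatorname{Im}B=v\,t_2\,B^*+F^*K_B ,\tag{3}$$

where $t_J=e^{i\delta_J}\sin\delta_J/v$. The kernels are sums, with the above isospin weights, of

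$$K_A=-4\rho'\langle T\rangle+2\rho\nu\big\langle x\bar x\,[\,2cx\,T_{tt}-2(1+c)T_{st}-w_1]\big\rangle ,\tag{4}$$

$$\begin{aligned}K_B={}&-2\frac{d}{ds}\Big[\rho\nu\big\langle x\bar x(1-c+2cx)T_{tt}\big\rangle\Big]\\&+\rho\big\langle 2\nu x\bar x(1-c-2x)T_{stt}+(1-6x\bar x)w_1+(1-2x)w_2\big\rangle .\end{aligned}\tag{5}$$

The brackets mean $\int_0^1dx$ at $t=-\nu x$, and $\bar x=1-x$. Primes and the subscripts $s,t$ denote derivatives.

To derive these equations we start from the unitarity relation. For soft photons the $\pi\gamma$ channels have no cuts, so

$$\operatorname{Im}\mathcal M=\frac12\sum\int d\Phi\;T\mathcal M^*+\frac12F^*\int d\Phi\,(VL)\,W,\qquad \int d\Phi=2\rho .\tag{6}$$

The first integral is taken at the final $\pi\pi$ mass and the second at $E$. The structural part of $\mathcal M^*$ gives the terms with $t_0$ and $t_2$ in (3).

The terms with $w_1,w_2$ in (4) and (5) follow from the azimuthal averages

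$$L^i\to z\Delta^i,\qquad L^iL^j\to\tfrac12\nu(1-z^2)\delta^{ij}+P_2(z)\Delta^i\Delta^j,\qquad z=1-2x .$$

The term with $w_3$ can give only $V\theta\Delta$, which is odd in $\Delta$ and is forbidden by charge conjugation.

What remains in (6) is $F^*$ times the sum of the two cuts of a one-loop graph. In this graph a pointlike $\gamma^*$ vertex creates $\pi^+\pi^-$, the pair rescatters through $T$, and the real photon is attached in all possible places. Through order $\omega$ the sum is linear in $T$ and contains finitely many of its derivatives in the physical region. It is therefore enough to calculate it for monomials. We begin with $T=t^n$.

Let $\mathcal D$ be the product of the two pion propagators. Without the real photon, and with the final pions off shell, define $\Gamma_0=\int\mathcal DT$ and $\Gamma=\int(VL)\mathcal DT$. We need only their absorptive parts, for which we keep the same symbols. With $\eta=-\Delta^2$ and $\zeta=(P\Delta)^2$,

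$$\Gamma_0=\rho\langle T\rangle,\qquad \Gamma=\Big[V\Delta-\frac{(VP)(P\Delta)}{s}\Big]\gamma(s,\eta,\zeta),\qquad \gamma=\frac{\rho\sqrt\nu}{|\boldsymbol\Delta|}\langle zT\rangle .\tag{7}$$

In (7), $|\boldsymbol\Delta|^2=\eta+\zeta/s$ and $t=-(\nu+\eta)/4+z\sqrt\nu\,|\boldsymbol\Delta|/2$. On shell $\eta=\nu$ and $\zeta=0$, and $d/ds=\partial_s+\partial_\eta$.

The one-particle irreducible vertex is regular at $k=0$, so through order $k$ it can be calculated in a constant field. There $[\Pi_\mu,\Pi_\nu]=2c\,\theta_{\mu\nu}$ for a pion of charge $c$. For a pair with charges $\pm c$, symmetrically ordered operators multiply to first order as

$$f\star g=fg+2c\,\theta_{\mu\nu}\big(\partial_P^\mu f\,\partial_\Delta^\nu g+\partial_\Delta^\mu f\,\partial_P^\nu g\big).\tag{8}$$

To the same order each propagator, and also the exchange kernel $t^n$, is the free one times a straight Wilson line [13]. In the Fock-Schwinger gauge centered at the $\gamma^*$ vertex, the field enters in three places.

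i) The covariant derivative at the $\gamma^*$ vertex gives $(VL)\star\mathcal D-(VL)\mathcal D=2V\theta\partial_P\mathcal D$. Its contribution is

$$-4X\,\partial_s\Gamma_0 .\tag{9}$$

ii) The exchanged charge has the Wilson line $1-(1-c)\,y_1\theta y_2$, where $y_1,y_2$ are the points at which the final pions are emitted. We replace $y_i$ by $i\partial/\partial q_i$ acting on $(VL)\mathcal D$ and integrate by parts in $L$. Since $t=(L-\Delta)^2/4$, the result is

$$-2(1-c)\,\partial_P\theta\partial_\Delta\Gamma=-2(1-c)\Big[\Big(2\gamma_s+\frac\gamma s\Big)X-(4\gamma_{s\eta}+2\gamma_\zeta)Y\Big].\tag{10}$$

iii) The function $\Gamma$ acts on the final wave functions as a symmetrically ordered operator. With $d_i=p_i^2-m_\pi^2$,

$$\Gamma=(V\Delta)\,[\gamma-2\gamma_\eta(d_1+d_2)]-(VP)\frac\gamma s(d_1-d_2)+O(d^2).$$

An operator with $d_i$ on the right vanishes by the equation of motion. An operator with $VP$ on the left vanishes by transversality. The operator $\gamma(P^2)\star(V\Delta)$ gives exactly $c\gamma(s)\mathcal M_{\rm br}$. Reordering $\Gamma$ into these forms with (8) leaves

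$$c\Big[-\Big(4\frac{d\gamma}{ds}+4\gamma_\eta+\frac{2\gamma}s\Big)X+8\frac{d\gamma_\eta}{ds}\,Y\Big].\tag{11}$$

The terms $O(d^2)$ do not contribute at first order. The sum of $c\gamma$ equals $vt_1$, so the bremsstrahlung cancels from (6) by $\operatorname{Im}F=vt_1F^*$.

For $n\ge1$ put $N=(n+1)(n+2)$. Omitting the common factor $\rho(-\nu)^n$, we find from (7)

$$\partial_s\Gamma_0=\frac{n+1-v^2}{2\nu(n+1)},\qquad \gamma=-\frac nN,\qquad \gamma_s=-\frac{n(n+2-v^2)}{2\nu N},\qquad \gamma_\eta=-\frac{n(n-1)}{2\nu N},$$

$$\gamma_{s\eta}=-\frac{(n-1)(2n^2+3n-2-2nv^2)}{8\nu^2N},\qquad \gamma_\zeta=-\frac{v^2(n-1)(n-2)}{4\nu^2N}.$$

The sum of (9)–(11) is then

$$\frac X\nu\Big[-\frac{2(1-v^2)}{n+1}+\frac{4cn(n-1)}N\Big]-\frac Y{\nu^2}\,\frac{(n-1)(2n-1-v^2)\,[n+2+c(n-2)]}N .\tag{12}$$

Since $\rho'/\rho=(1-v^2)/2\nu$, this coincides with (4) and (5) for $T=t^n$. For $n=0$ only (9) survives and gives $-4\rho'X$, which is the soft limit of the triangle diagram of [1].

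Finally, we move each factor $(\Pi_1+\Pi_2)^2$ to the left, where it becomes $s$. By (8) the commutator gives $-8P\theta\partial_\Delta\Gamma$ for the initial pair and $c$ times this for the final pair. Thus the $s$ dependence adds $-4(1+c)(\gamma X-2\gamma_\eta Y)$, evaluated with $T_s$ in place of $T$. On shell,

$$\gamma=\rho\nu\langle x\bar xT_t\rangle,\qquad \gamma_\eta=-\tfrac12\rho\nu\langle x^2\bar xT_{tt}\rangle .$$

When the derivative in (5) is made to act also on the explicit $s$, we obtain the terms with $T_{st}$ and $T_{stt}$. This completes the derivation of (3)–(5).

We turn to chiral perturbation theory [15], where the $w_i$ are calculable. From now on $m_\pi=1$ unless it is displayed. Let $\kappa=1/16\pi^2$, $a_0=2s-1$, $a_2=2-s$, and

$$J(s)=\kappa(2-v\mathcal L),\qquad \mathcal L=\ln\frac{v+1}{v-1},\qquad J_1(s)=\frac{v^2}3J+\frac{2\kappa}9 .$$

At tree level $t_0^I=a_I/32\pi f_\pi^2$, with $f_\pi\simeq92$ MeV. The one-loop result of [8] reads

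$$A^I=-\frac1{f_\pi^2}\Big(2a_IJ'+\frac43\kappa\,\bar l_\Delta\Big),\qquad B=0,\qquad \bar l_\Delta=\bar l_6-\bar l_5,\tag{13}$$

and its absorptive part agrees with (3). At two loops we need $W$ to one loop. This amplitude is known [16], but it is shorter to derive it directly in the form (2).

At fourth order in the pion field, the one-loop functional of [15] consists of tadpoles and a bubble with two tree vertices. Take a channel with total momentum $Q$ and charge $e$. Each vertex is the minimally coupled form of $(a_0\mathcal P_0+a_2\mathcal P_2-\mathcal P_1\,D\cdot L)/f_\pi^2$. Here $\mathcal P_I$ are the isospin projectors, and $D$ and $L$ are the external and internal relative momenta.

For internal charges $e_1$ and $e_2$,

$$L_\mu\star\mathcal D=L_\mu\mathcal D+\theta_{\mu\nu}\big[(e_1-e_2)\partial_Q^\nu+e\,\partial_L^\nu\big]\mathcal D,$$

and the sign of $\theta$ is reversed when $L_\mu$ stands on the right. After integration, the bubbles with zero, one and two factors of $L$ are

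$$J,\qquad 2(e_1-e_2)\,\theta_{\mu\nu}Q^\nu J',\qquad (Q_\mu Q_\nu-Q^2g_{\mu\nu})J_1-e\,\theta_{\mu\nu}J .$$

The last includes the seagull term. The operator $Q_\mu\star J_1\star Q_\nu$ vanishes between conserved currents, so $Q_\mu Q_\nu J_1$ is equivalent to $-e\,\theta_{\mu\nu}J_1$.

Let $D,D'$ be the relative momenta of the two external pairs and $\hat e,\hat e'$ their charge differences, all counted along $Q$. Each channel then contributes $f_\pi^{-4}$ times

$$\begin{aligned}&\tfrac12(a_0^2\mathcal P_0+a_2^2\mathcal P_2)J-\tfrac12\mathcal P_1\big[Q^2J_1\,D'\!\cdot\! D+e(J+J_1)\,D'\theta D\big]\\&\quad+(a_0\mathcal P_0+a_2\mathcal P_2)J'\,(\hat e'\,Q\theta D'-\hat e\,Q\theta D),\end{aligned}\tag{14}$$

with all functions taken at $Q^2$.

The subtraction $J(0)=0$ corresponds to the couplings $l_1=\kappa(\bar l_1-1)/6$ and $l_2=\kappa(\bar l_2-1)/3$. By the equation of motion, their vertices are minimally coupled scalar exchanges proportional to $(Q^2-2)^2$. The tadpoles and $l_3,l_4$ give terms at most linear in $s,t$, which enter only $\langle T\rangle$. The couplings $l_5,l_6$ do not contribute to $W$, since they multiply two field strengths or the divergence of one.

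In the $t$ channel

$$Q=p_1-q_1,\quad D=p_1+q_1,\quad D'=-p_2-q_2,\quad e=c-1,\quad \hat e=\hat e'=c+1 .$$

The projectors $(\mathcal P_0,\mathcal P_1,\mathcal P_2)$ equal $(\frac13,\frac12,\frac16)$, $(0,\frac12,\frac12)$ and $(0,0,1)$ for $c=1,0,-1$. The vector exchange already has our minimal form, because $-D'\!\cdot\! D=t+(q_1+q_2)^2+(p_1+p_2)^2-4$ holds as an operator identity. Dropping linear terms and the factor $f_\pi^{-4}$, we have

$$\begin{aligned}
c=1:\quad&T=\tfrac14(3t^2-4t+2)J+\tfrac14t(t+2s-4)J_1+(2l_1+l_2)t^2,\\
&w_{1,2}=\mp\,tJ';\\
c=0:\quad&T=\tfrac14(t-2)^2J+\tfrac14t(t+2s-4)J_1+l_2t^2,\\
&w_{1,2}=-\tfrac14(J+J_1)\mp(1-\tfrac t2)J';\\
c=-1:\quad&T=\tfrac12(t-2)^2J+2l_2t^2,\qquad w_{1,2}=0 .
\end{aligned}\tag{15}$$

The two crossed channels give the sum of $c=1$ and $c=-1$ for $\pi^+\pi^-$, and twice $c=0$ for $\pi^0\pi^0$.

In the direct channel $e=0$, so the vector exchange contributes only to the bremsstrahlung. The scalar exchange enters only $\langle T\rangle$. The last term of (14) gives $w_1=a_IJ'(s)/f_\pi^4$, and a $t$-independent $w_2$ which drops out of (5).

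The integrals of (15) in (4) and (5) are elementary. Put

$$j=2-\frac\lambda v,\qquad Z=\frac{\lambda^2}\nu-1,\qquad R=\frac{j+Z+\nu/4}{\nu^2}.$$

Integration by parts gives, for any $f(t)$,

$$\nu^2\langle x\bar xf''\rangle=f(-\nu)+f(0)-2\langle f\rangle,\qquad \nu^2\langle x^2\bar xf''\rangle=f(-\nu)+\langle(2-6x)f\rangle .$$

Everything reduces to $J(-\nu)=\kappa j$ and the moments $I_n=\langle(-t)^nJ(t)\rangle/\kappa$, which obey

$$I_0=j-Z,\qquad (n+1)I_n+(4n-2)I_{n-1}=\nu^{n-1}sj+\frac{\nu^n}{n+1}\quad(n\ge0).$$

We obtain our second result,

$$\begin{aligned}
\operatorname{Im}A^I&=v\,t_0^I\operatorname{Re}\Big[A^I-\frac{2\nu J'}{3f_\pi^2}\Big]-4v'\operatorname{Re}(F^*t_0^I)+\frac{\kappa\rho}{f_\pi^4}\,U^I,\\
\operatorname{Im}B^I&=\frac\kappa{f_\pi^4}\Big[\rho H^I-2\frac d{ds}(\rho\,G^I)\Big].
\end{aligned}\tag{16}$$

The first line is to be expanded through $f_\pi^{-4}$, using (13) and the one-loop $F$ and $t_0^I$ of [15]. For charged pions

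$$\begin{aligned}
U^{+-}&=\frac{2\nu}9(\bar l_1-\bar l_2)-\frac\nu2-\frac79-\Big(2+\frac8\nu\Big)j-4Z-20R,\\
G^{+-}&=\frac\nu9\Big(\bar l_1+3\bar l_2-\frac{25}4\Big)+\frac79+\Big(4\nu-8-\frac{30}\nu\Big)\frac j9+\Big(2+\frac{38}{3\nu}\Big)Z-10R,\\
H^{+-}&=-\frac19-\frac{2j+12Z}\nu-44R,
\end{aligned}\tag{17}$$

and for neutral pions

$$\begin{aligned}
U^{00}&=\frac{4\nu}9+4(j-Z),\\
G^{00}&=\frac{2\nu}9\Big(\bar l_2-\frac34\Big)-\frac13+\frac29\Big(\nu+7-\frac3\nu\Big)j-\Big(2+\frac8{3\nu}\Big)Z,\\
H^{00}&=\frac53+\frac{16j}\nu+\Big(2-\frac{12}\nu\Big)Z .
\end{aligned}\tag{18}$$

All six functions vanish at threshold. Four-pion cuts first appear at three loops, so at two loops (16) holds for all $s>4$.

The Feynman integrals for $A$ and $B$ have the same denominators as those for $F$, and hence only the right-hand cut. A two-loop graph with this cut is either a product of bubbles, at most one of them differentiated, or a spectral superposition of the triangles treated above. Its threshold singularity is thus no stronger than $\nu^{-1/2}$. Chiral counting fixes the number of subtractions:

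$$\begin{aligned}A(s)&=A(0)+sA'(0)+\frac{s^2}\pi\int_4^\infty\frac{\operatorname{Im}A(s')\,ds'}{s'^2(s'-s-i0)},\\ B(s)&=B(0)+\frac s\pi\int_4^\infty\frac{\operatorname{Im}B(s')\,ds'}{s'(s'-s-i0)}.\end{aligned}\tag{19}$$

The constants $A(0)$ and $B(0)$ are given by the ordinary polarizabilities, known to two loops [11]. One real slope $A'(0)$ remains in each charge channel; we have not expressed it through the $O(p^6)$ couplings. Since $B\neq0$, the one-loop equality $\alpha_L=-\beta$ is lifted, as anticipated in [8].

The integrals (19) are also elementary. The absorptive parts are rational multiples of $v$, $\lambda$ and $v\lambda^2$, which are the imaginary parts of $-v\mathcal L/\pi$, $-\mathcal L^2/2\pi$ and $-v\mathcal L(\mathcal L^2+\pi^2)/3\pi$. One makes these replacements, subtracts the poles at $s=0$ and $s=4$, and adjusts the polynomial.

There are two independent checks. First, the right side of (3) must be real. At two loops, the three complex terms whose real parts appear in the first line of (16) have the imaginary parts

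$$4vv't_0^2,\qquad -4vv't_0t_1,\qquad 4vv't_0(t_1-t_0),$$

where $t_1=\nu/96\pi f_\pi^2$. Their sum vanishes.

The second check tests the crossed channels. For $s\gg m_\pi^2$ we have $j\to2-\ln s$ and $Z\to-1$, so

$$\operatorname{Im}B\to-\frac{2\pi\kappa^2}{9f_\pi^4}\Big(b-\xi\ln\frac s{m_\pi^2}+C\Big).\tag{20}$$

Here $(b,\xi,C)=(\bar l_1+3\bar l_2,\,4,\,-\frac74)$ for charged pions and $(2\bar l_2,\,2,\,2)$ for neutral pions. Up to a constant, the part of $B$ proportional to $b$ is $-2\kappa b\,(\nu J)'/9f_\pi^4$. Therefore, with $\ell=\ln(-s/m_\pi^2)$ and in units of $2\kappa^2/9f_\pi^4$,

$$B(s)-B(0)\to b\Big(\ell-\frac53\Big)-\frac\xi2\ell^2+C\ell+{\rm const}.$$

Since $db/d\ln m_\pi^2=-\xi$, the amplitude $B(s)$ has a finite chiral limit only if

$$\frac{dB(0)}{d\ln m_\pi^2}=b+C-\frac53\xi .$$

The right side is $b-\frac{101}{12}$ for charged pions and $b-\frac43$ for neutral pions. In the same units, the direct two-loop calculations for real photons [11] give

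$$B(0)=b(l+1)+\frac\xi2l^2+C_0l+{\rm const},\qquad l=\ln\frac{m_\pi^2}{\mu^2},$$

with $C_0=-\frac{53}{12}$ and $\frac23$ respectively. The derivative $b-\xi+C_0$ agrees with ours in both channels.

We can now test the sum of phases. We take $m_\pi\to0$ in the order-$\omega$ amplitude, a limit in which the model of [1] obeys the rule exactly. The one-loop amplitudes (13) become real and $v'\to0$. The term $vt_0A$ in (16) supplies the phase $\delta_0^I$. The term with $\nu J'$ supplies $\delta^1_1$ for the loop part of (13). These two terms reproduce the result of [1].

Nothing supplies $\delta^1_1$ for the contact part of (13). In addition, by (17), (18) and (20), the crossed channels add to $\operatorname{Im}S$ the amounts

$$\frac{\kappa\rho s}{27f_\pi^4}(8\hat l_1-17)\quad(\pi^+\pi^-),\qquad \frac{\kappa\rho s}{27f_\pi^4}(4\hat l_2+16)\quad(\pi^0\pi^0),$$

where $\hat l_i=\bar l_i-\ln(s/m_\pi^2)$ does not depend on $m_\pi$. With $\delta_1^1=\rho s/6f_\pi^2$ we arrive at our third result, valid at order $f_\pi^{-4}$:

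$$\operatorname{Im}\Big[e^{-i(\delta^1_1+\delta^I_0)}S^I\Big]=\frac{s}{6912\,\pi^3f_\pi^4}\times\begin{cases}8\hat l_1+2\hat l_2+6\bar l_\Delta-9,&I=0,\\[2pt]8\hat l_1-4\hat l_2+6\bar l_\Delta-33,&I=2.\end{cases}\tag{21}$$

No $O(p^6)$ coupling enters (21). Its two lines contain $-10\ln s$ and $-4\ln s$, so neither vanishes identically for any values of the low-energy constants. The deviation of the phase is of the same order, $s/f_\pi^2$, as the scattering phases themselves. In the $D$ wave the rule fails already at leading order, since by (20) $B$ is complex at the order where it first appears.

It remains to give the observable consequences. Let $\mathbf n$ be the pion direction in the $e^+e^-$ frame and $z$ the cosine of its angle to the photon. To leading order

$$\mathcal M_{\rm br}=-\frac{2Ev^2(\mathbf{Vn})(\boldsymbol\epsilon\mathbf n)}{\omega(1-v^2z^2)},\qquad AX+BY=-\frac{E\omega}2\big[A\,\mathbf V\boldsymbol\epsilon-\nu B\,(\mathbf{Vn})(\boldsymbol\epsilon\mathbf n)\big].$$

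Summing over polarizations and integrating over all angles, we find the interference term in the photon spectrum relative to the bremsstrahlung:

$$\frac{d\sigma_{\rm int}}{d\sigma_{\rm br}}=\frac{\omega^2}{v^2}\,\frac{2v-(1-v^2)\lambda}{(1+v^2)\lambda-2v}\,\operatorname{Re}\frac{A^{+-}-\nu B^{+-}}F+O(\omega^3).\tag{22}$$

The $S$-wave projections of $\mathcal M_{\rm br}$ and $X$ are $(s-2m_\pi^2\lambda/v)/E\omega$ and $E\omega/2$. The phase of the full $S$ wave is therefore

$$\delta^1_1(E)+\frac{s\,\omega^2}{2(s-2m_\pi^2\lambda/v)}\operatorname{Im}\frac SF+O(\omega^3).\tag{23}$$

The first term is the soft-photon phase found in [1], and (16)–(19) give its first correction through two loops.

Thus the phase of the structural radiation depends on the crossed-channel $\pi\pi$ forces and on the non-minimal emission $w_{1,2}$, as well as on the two scattering phases. Equations (3)–(5) give this dependence exactly in the elastic region, and (16)–(21) evaluate it at low energies. At the $\phi$ peak the chiral expansion does not apply. There $w_{1,2}$ must be supplied separately, for example dispersively as proposed in [12], and the $\omega\pi$ and $K\bar K$ states must be added to (6).

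**References**

[1] N.N. Achasov and V.V. Gubin, Phys. Rev. D **57**, 1987 (1998), hep-ph/9706363.

[2] C.M. Carloni Calame et al., arXiv:2607.24642; Y. Fang, S. Kollatzsch, A. Signer and M. Zoller, arXiv:2609.00912.

[3] F.E. Low, Phys. Rev. **110**, 974 (1958).

[4] M.J. Creutz and M.B. Einhorn, Phys. Rev. D **1**, 2537 (1970).

[5] B. Moussallam, Eur. Phys. J. C **73**, 2539 (2013), arXiv:1305.3143.

[6] B.-L. Hoid, I. Danilkin and M. Vanderhaeghen, arXiv:2602.15100.

[7] K.H. Sherman, F.G. Ortega-Gama, R.A. Briceño and A.W. Jackura, arXiv:2202.02284.

[8] C. Unkmeir, S. Scherer, A.I. L'vov and D. Drechsel, hep-ph/9904442.

[9] A.I. L'vov, S. Scherer, B. Pasquini, C. Unkmeir and D. Drechsel, hep-ph/0103172.

[10] S. Bellucci, J. Gasser and M.E. Sainio, Nucl. Phys. **B423**, 80 (1994); U. Bürgi, hep-ph/9602429.

[11] J. Gasser, M.A. Ivanov and M.E. Sainio, Nucl. Phys. **B728**, 31 (2005), hep-ph/0506265, Eq. (7.3); Nucl. Phys. **B745**, 84 (2006), hep-ph/0602234, Eq. (6.3).

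[12] J. Lüdtke, M. Procura and P. Stoffer, arXiv:2302.12264, Sec. 6.1.

[13] J. Schwinger, Phys. Rev. **82**, 664 (1951).

[14] J. Gasser and U.-G. Meißner, Nucl. Phys. **B357**, 90 (1991).

[15] J. Gasser and H. Leutwyler, Ann. Phys. (N.Y.) **158**, 142 (1984).

[16] G. Ecker and R. Unterdorfer, Eur. Phys. J. C **24**, 535 (2002); N. Kaiser, Nucl. Phys. **A848**, 198 (2010).
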